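# Embedding arbitrary graph products in Polish groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which graph products of arbitrary groups embed in a Polish group, and which embed in a non-Archimedean Polish group. This solves a problem of Paolini and Shelah, who had settled the case of cyclic vertex groups. The same criterion works for eight further classes of targets, including compact, profinite and totally disconnected locally compact Polish groups. It fails for the class of all locally compact Polish groups. We also extend their theorem on group metrics from the Baire space to arbitrary bounded metric spaces.

## 1. Introduction

Let $\Gamma=(V,E)$ be a simple graph of any cardinality, and let $(G_v)_{v\in V}$ be nontrivial groups. Their *graph product* $G$ is the quotient of the free product of the $G_v$ by the relations $[G_v,G_w]=1$ for $(v,w)\in E$. An *embedding* is an injective homomorphism of abstract groups. We write $\Delta$ for the diagonal of $V^2$.

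### Previous results

Paolini and Shelah [PS1] proved that, when all $G_v$ are cyclic, the following are equivalent:

- $G$ embeds in a Polish group;
- $G$ embeds in a non-Archimedean Polish group, that is, in $\mathrm{Sym}(\omega)$;
- $E\cup\Delta$ is closed for some separable metrizable topology on $V$.

In [PS2, Problem 3] they ask which graph products of *arbitrary* groups embed in a Polish group, respectively in a non-Archimedean Polish group. I know of no earlier solution. The closest results concern special graphs:

- De Bruijn [dB] embedded the free product of continuum many copies of $\mathrm{Sym}(\omega)$ in $\mathrm{Sym}(\omega)$; see also [Be].
- McKenzie [M] showed that a direct sum of uncountably many nonabelian groups does not embed in $\mathrm{Sym}(\omega)$.
- Slutsky [S2] embedded any two Polish groups in a third so that they generate their free product, and did the same for non-Archimedean Polish groups. He also constructed bi-invariant metrics and ultrametrics on amalgams [S1, S2].
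- Over finite graphs, graph products preserve residual finiteness (Green [Gr]) and linearity over $\mathbb C$ (Berlai and de la Nuez [BN]).

### New results

We consider ten classes of Polish groups:

1. all Polish groups;
2. non-Archimedean Polish groups;
3. metrizable profinite groups;
4. metrizable pro-$p$ groups, for a fixed prime $p$;
5. compact metrizable groups;
6. groups topologically isomorphic to closed subgroups of $U(\ell^2)$ with the strong operator topology;
7. Polish groups with a compatible bi-invariant metric;
8. Polish groups with a compatible bi-invariant ultrametric;
9. Polish groups with a compatible complete left-invariant metric;
10. totally disconnected locally compact Polish groups.

**Theorem A.** *Let $\mathcal C$ be one of these classes. A graph product $G$ of nontrivial groups embeds in a member of $\mathcal C$ if and only if the following hold.*

- **(a)** *$E\cup\Delta$ is closed for some separable metrizable topology on $V$.*
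- **(b)** *The subgraph induced on $\{v: G_v\text{ is nonabelian}\}$ has countable chromatic number.*
- **(c)** *Some $H\in\mathcal C$ contains a copy of every $G_v$.*

*For classes 1–7, condition* (c) *may be replaced by:*

- **(c′)** *Each $G_v$ embeds in some member of $\mathcal C$.*

*Moreover, for classes 1–9, if the $G_v$ are given as topological subgroups of $H$, then the embedding of $G$ can be chosen to restrict to a topological embedding on every $G_v$. For classes 1–7 this applies to any family of members of $\mathcal C$ satisfying* (a) *and* (b).

Classes 1 and 2 answer both parts of the problem of Paolini and Shelah. Condition (b) is vacuous for cyclic vertex groups, but the theorem is stronger than that of [PS1] even in that case.

**Corollary B.** *Suppose that $G$ embeds in a Polish group.*

1. *If every $G_v$ is countable or abelian, then $G$ embeds in $\mathrm{Sym}(\omega)$.*
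2. *If every $G_v$ is countable and residually finite, for instance cyclic, then $G$ embeds in a metrizable profinite group.*
3. *If every $G_v$ is infinite cyclic, then $G$ embeds in a metrizable pro-$p$ group for every prime $p$.*
4. *If every $G_v$ is abelian, then $G$ embeds in a compact metrizable group and in a totally disconnected locally compact Polish group.*

The other theorem of [PS1] extends the standard metric of $V=\omega^\omega$ to a left-invariant separable group ultrametric on $G$. It assumes that the graph is closed and that the order of a generator depends only on its first coordinate. After rescaling to diameter $1$, it is a special case of the following.

**Theorem C.** *Let $d\le 1$ be any metric on $V$ for which $E\cup\Delta$ is closed. Suppose that each $G_v$ is cyclic with generator $v$, and that $v,w$ have the same order whenever $d(v,w)<1$. Then $d$ extends to a bi-invariant metric on $G$. The extension is separable if $d$ is, and can be taken to be an ultrametric if $d$ is one.*

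Finally, the class of all locally compact Polish groups cannot be added to Theorem A, even for graphs with two vertices.

**Theorem D.** *If $T$ is a finitely generated infinite simple group, then $\mathrm{PSL}_2(\mathbb R)*T$ does not embed in any locally compact Polish group.*

### Method

We construct countably many matrix representations of $G$. A combinatorial lemma shows that every reduced word has a nonzero corner entry in one of them.

The triangular representations of §4 are in the spirit of the Magnus embedding, combined with a wreath product. The unitary representations of §5 are modelled on Tits's reflection representation; overlapping matrix blocks are also used in [BN]. Approximating a large index set by countably many finite configurations goes back to [dB], and a similar approximation is used in [PS1]. Classes 7 and 8 rely instead on Slutsky's amalgamation theorems.

Throughout, two vertices are *apart* if they are distinct and nonadjacent. Two sets of vertices are apart if every vertex of one is apart from every vertex of the other.

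## 2. Necessity in Theorem A

Suppose that $G$ is a subgroup of $L\in\mathcal C$. Condition (c) is clear.

Choose $a_v\in G_v\setminus\{1\}$. The map $v\mapsto a_v$ is injective, so it induces a separable metrizable topology on $V$. If $v,w$ are apart, then $G$ retracts onto $G_v*G_w$, so $[a_v,a_w]\ne1$. Thus
$$E\cup\Delta=\{(v,w):[a_v,a_w]=1\},$$
which is closed. This proves (a).

Fix a countable base of $L$. For each nonabelian $G_v$ choose noncommuting $x_v,y_v\in G_v$. Choose basic open sets $O_v\ni x_v$ and $O'_v\ni y_v$ such that no element of $O_v$ commutes with any element of $O'_v$. Colour $v$ by the pair $(O_v,O'_v)$. If $v,w$ have the same colour, then $[x_v,y_w]\ne1$, so they are not adjacent. This proves (b). ∎

## 3. Preparations for sufficiency

### 3.1. The corner lemma

A word $g_1\cdots g_n$ with $g_k\in G_{v_k}\setminus\{1\}$ is *reduced* if, whenever $k<l$ and $v_k=v_l$, there is $m$ with $k<m<l$ and $v_m$ apart from $v_k$. Every $g\neq1$ is represented by a reduced word, since a shortest word for $g$ is reduced.

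Fix a nonempty reduced word. A *chain* is a sequence of positions $l_1<\dots<l_s$ such that $v_{l_i}$ is apart from $v_{l_{i+1}}$ for all $i<s$. Choose a chain $k_1<\dots<k_r$ of maximum length, and put $u_j=v_{k_j}$.

**Lemma 1.** *Let $R$ be a unital ring, and index matrices over $R$ by $\{0,\dots,r\}$. For $1\le k\le n$ let*
$$M_k=I+\sum_{j:\,u_j=v_k}X_{k,j},$$
*where the entries of $X_{k,j}$ vanish outside $\{j-1,j\}\times\{j-1,j\}$. Then*
$$(M_1\cdots M_n)_{0,r}=(X_{k_1,1})_{0,1}\,(X_{k_2,2})_{1,2}\cdots(X_{k_r,r})_{r-1,r}.$$

*Proof.* We first show that $(k_1,\dots,k_r)$ is the only increasing sequence of positions with labels $u_1,\dots,u_r$. Suppose that $(l_1,\dots,l_r)$ is another. By symmetry, assume $k_j<l_j$ for some $j$. Since the word is reduced, some $m$ between $k_j$ and $l_j$ has $v_m$ apart from $u_j$. Then
$$k_1,\dots,k_j,m,l_j,\dots,l_r$$
is a chain of length $r+2$, a contradiction.

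Now expand the product. The term $I$ contributes nothing to the corner. Every other term has the form $X_{l_1,j_1}\cdots X_{l_s,j_s}$, with $l_1<\dots<l_s$ and $v_{l_i}=u_{j_i}$. If its $(0,r)$ entry is nonzero, then
$$j_1=1,\qquad j_s=r,\qquad |j_i-j_{i+1}|\le1\quad(i<s).$$

Split $j_1,\dots,j_s$ into maximal constant runs. Choosing one position $l_i$ from each run gives a chain, so there are at most $r$ runs. Hence there are exactly $r$ runs, with values $1,\dots,r$ in this order. By the first paragraph, every such choice equals $(k_1,\dots,k_r)$, so each run has length one.

The only contributing term is therefore $X_{k_1,1}\cdots X_{k_r,r}$. Its corner entry is the stated product. ∎

### 3.2. Groups containing the vertex groups

Classes 1–9 are closed under countable products and closed subgroups.

**Lemma 2.** *Each of classes 1–7 has a member containing a topological copy of every member. Each of classes 1–9 has an abelian member containing a topological copy of every abelian member.*

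*Proof.* These are known facts. The following groups work.

| Class | Universal member | Universal abelian member |
|---|---|---|
| 1 | $\mathrm{Homeo}([0,1]^\omega)$, by [U] | Shkarin's universal abelian Polish group [Sh] |
| 2 | $\mathrm{Sym}(\omega)$ | $D^\omega$, with $D=\bigoplus_\omega(\mathbb Q\oplus\mathbb Q/\mathbb Z)$ discrete |
| 3, 4 | the product of $\omega$ copies of each finite group, respectively finite $p$-group | the same product with abelian factors only |
| 5 | $\prod_n U(n)^\omega$ | $\mathbb T^\omega$ |
| 6 | $U(\ell^2)$ | $L^0([0,1],\mathbb T)$ |
| 7 | Doucha's group [D] | Shkarin's group |
| 8 | not needed | $D^\omega$ |
| 9 | not needed | Shkarin's group |

For the abelian entry in row 6, note that an abelian subgroup of $U(\ell^2)$ lies in the unitary group of a maximal abelian von Neumann algebra. That unitary group is $L^0(X,\mu;\mathbb T)$ for a standard probability space $(X,\mu)$, and every such space is a measure-preserving factor of $[0,1]$. ∎

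In particular, (c) and (c′) are equivalent for classes 1–7.

For class 10 we use restricted products. Given countably many groups $L_i$ in class 10 and compact open subgroups $U_i\le L_i$, let $\prod_i'(L_i,U_i)$ be the group of sequences $(x_i)$ with $x_i\in U_i$ for all but finitely many $i$. Declare the compact group $\prod_iU_i$ to be open. The resulting group is in class 10, and its inclusion in $\prod_iL_i$ is continuous.

**Lemma 3.** *There is an abelian group $A$ in class 10 which contains a copy of every abelian group of size at most $2^{\aleph_0}$ and is the union of an increasing sequence of compact open subgroups $C_m$.*

*Proof.* With $\mathbb Q/\mathbb Z$ discrete, take
$$A=\mathbb Q_2\times{\prod_{k\ge1}}'\Big(\mathbb Q/\mathbb Z,\ \tfrac1{k!}\mathbb Z/\mathbb Z\Big),\qquad C_m=2^{-m}\mathbb Z_2\times\prod_{k\ge1}\tfrac1{\max(k,m)!}\mathbb Z/\mathbb Z .$$
The $2$-adic field $\mathbb Q_2$ has dimension $2^{\aleph_0}$ over $\mathbb Q$. The second factor contains the torsion subgroup of $(\mathbb Q/\mathbb Z)^\omega$, which is divisible of $p$-rank $2^{\aleph_0}$ for every $p$. By the structure theorem for divisible groups, $A$ contains the divisible hull of every abelian group of size at most $2^{\aleph_0}$. ∎

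### 3.3. Notation for §§4–6

Assume (a), (b) and (c). Partition $V=V_0\sqcup V_1\sqcup V_2\sqcup\cdots$, where $V_0=\{v:G_v\text{ is abelian}\}$ and no $V_c$ with $c\ge1$ contains an edge.

Let $H$ be as in (c), and let $A\in\mathcal C$ be the abelian group from Lemma 2 or Lemma 3. Fix embeddings
$$\iota_v:G_v\to A\quad(v\in V_0),\qquad \iota_v:G_v\to H\quad(v\notin V_0).$$
For classes 1–9, give each $G_v$ its topology as a subgroup of $H$, and take all $\iota_v$ to be topological embeddings. This is possible because the closure of an abelian subgroup of $H$ is an abelian member of $\mathcal C$.

For a nonempty set $S\subseteq V_c$, put $H_S=A$ if $c=0$ and $H_S=H$ otherwise. Define
$$\pi_S:G\to H_S$$
to be $\iota_v$ on $G_v$ for $v\in S$, and trivial on the other vertex groups. This is a homomorphism, because either $H_S$ is abelian or $S$ contains no edge.

Fix a topology as in (a) and a countable base for it. Let $\mathcal B$ be the countable family of nonempty sets $O\cap V_c$ with $O$ basic and $c\geq 0$. Since $V$ is Hausdorff and apartness is an open relation, we have the following separation property.

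> **(Sep)** For every finite $K\subseteq V$ there are pairwise disjoint sets $B(v)\in\mathcal B$, for $v\in K$, such that $v\in B(v)$, and $B(v),B(w)$ are apart whenever $v,w$ are.

A *pattern* is a sequence $(B_1,\dots,B_r)$ in $\mathcal B$, with $r\ge1$, such that $B_j$ is apart from $B_{j+1}$ for all $j<r$. There are countably many patterns, and each satisfies
$$v\in B_i,\quad w\in B_j,\quad (v,w)\in E\cup\Delta\quad\Longrightarrow\quad |i-j|\ne1. \tag{1}$$

Given a reduced word and a longest chain as in §3.1, apply (Sep) to $\{v_1,\dots,v_n\}$ and put $B_j=B(u_j)$. This is a pattern, and
$$v_k\in B_j\iff v_k=u_j. \tag{2}$$
We call it *adapted* to the word.

For $B\in\mathcal B$, put $\widehat B=B$ if $B\subseteq V_0$, and $\widehat B=V_c$ if $B\subseteq V_c$ with $c\ge1$. Since these $V_c$ contain no edge,
$$v\in B,\quad w\notin B,\quad (v,w)\in E\quad\Longrightarrow\quad w\notin\widehat B. \tag{3}$$

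Finally, set
$$\mathcal S=\{\widehat B:B\in\mathcal B\},\qquad P=\prod_{S\in\mathcal S}H_S,\qquad \pi=(\pi_S)_{S\in\mathcal S}:G\to P.$$
The group $P$ is Polish. For classes 1–9 it belongs to $\mathcal C$, and $\pi$ is a topological embedding on each $G_v$.

For these nine classes it therefore suffices to find countably many homomorphisms from $G$ to members of $\mathcal C$ that separate points and are continuous on each $G_v$. Their product with $\pi$ has all the properties claimed in Theorem A.

## 4. Triangular representations: classes 1–4, 9 and 10

### 4.1. Rings of functions

The group $P$ acts on functions on $P$ by $(h\cdot f)(x)=f(xh)$. For each $S\in\mathcal S$ we choose a countable family $F_S$ of functions on $H_S$ that separates points. We regard these as functions on $P$ depending only on coordinate $S$.

A *test* is a tuple
$$\tau=(B_1,\dots,B_r;f_1,\dots,f_r),$$
where $(B_j)$ is a pattern and $f_j\in F_{\widehat B_j}$. There are countably many tests. To each we attach a unital Polish ring $R_\tau$ of functions from $P$ to a field. The ring contains $f_1,\dots,f_r$, and $P$ acts on it continuously. There are two versions.

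**Real version (classes 1 and 9).** Let $d_S$ be a bounded compatible left-invariant metric on $H_S$. Let $F_S$ consist of the functions $d_S(\cdot,y)$, with $y$ in a countable dense set. For $f\in F_S$,
$$\|h\cdot f-h'\cdot f\|_\infty\le d_S(h_S,h'_S).$$
Let $R_\tau$ be the closed unital subalgebra of $\ell^\infty(P,\mathbb R)$ generated by the orbits of $f_1,\dots,f_r$. These orbits are separable, so $R_\tau$ is separable.

The bounded functions with norm-continuous orbit map form a closed invariant subalgebra, which therefore contains $R_\tau$. Since $P$ acts by isometries, its action on $R_\tau$ is jointly continuous.

**Finite-field version (classes 2, 3, 4 and 10).** Here each $H_S$ is non-Archimedean; for class 10 this is van Dantzig's theorem. Fix a prime $p$, taking the given one for class 4. Let $F_S$ consist of the $\mathbb F_p$-valued indicator functions of the cosets $Wy$, where $W$ ranges over a countable neighbourhood base of open subgroups of $H_S$.

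Choose an open subgroup $W_\tau\le P$ such that $f_1,\dots,f_r$ are constant on each coset $W_\tau x$. Let $R_\tau=\mathbb F_p^{\,W_\tau\backslash P}$ with the product topology. The action of $P$ on the countable discrete set $W_\tau\backslash P$ is continuous, so its action on $R_\tau$ is continuous.

In both versions, let $N_\tau$ be the Polish group of upper unitriangular matrices over $R_\tau$, indexed by $\{0,\dots,r\}$. The group $P$ acts on it entrywise. Form the Polish group $N_\tau\rtimes P$, with multiplication
$$(M,h)(M',h')=(M\,(h\cdot M'),\,hh').$$

### 4.2. The homomorphisms

Let $G$ act on functions and matrices through $\pi$, and write $e_{i,j}$ for the matrix units. Fix a test $\tau$. For $g\in G_v$ put
$$D(g)=\sum_{j:\,v\in B_j}(g\cdot f_j-f_j)\,e_{j-1,j},\qquad \Phi_\tau(g)=(I+D(g),\,\pi(g)).$$

**Lemma 4.** *These maps extend to a homomorphism $\Phi_\tau:G\to N_\tau\rtimes P$. For every $g\ne1$ there is a test $\tau$ with $\Phi_\tau(g)\ne1$.*

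*Proof.* Let $g\in G_v$ and $h\in G_w$, with $v,w$ equal or adjacent. By (1), $D(g)\,(g\cdot D(h))=0$. Hence
$$\Phi_\tau(g)\Phi_\tau(h)=\big(I+D(g)+g\cdot D(h),\ \pi(gh)\big).$$
If $v=w$, the right side is $\Phi_\tau(gh)$.

If $v,w$ are adjacent, we must show that the right side is symmetric in $g$ and $h$. This amounts to
$$(g-1)\cdot D(h)=(h-1)\cdot D(g).$$
Put $z_j=(g-1)(h-1)\cdot f_j=(h-1)(g-1)\cdot f_j$. The $(j-1,j)$ entry on the left is $z_j$ if $w\in B_j$ and $0$ otherwise. On the right it is $z_j$ if $v\in B_j$ and $0$ otherwise.

These entries agree if both or neither of $v,w$ lie in $B_j$. If $v\in B_j$ and $w\notin B_j$, then $w\notin\widehat B_j$ by (3). So $h$ fixes $f_j$, and $z_j=0$. The remaining case is symmetric. Thus $\Phi_\tau$ extends to a homomorphism.

Now let $g=g_1\cdots g_n$ be a nonempty reduced word. Choose a longest chain $(k_j)$ and an adapted pattern $(B_j)$. Put $x_k=\pi(g_1\cdots g_k)$ and $x_0=1$.

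Since $u_j\in\widehat B_j$, we have $\pi_{\widehat B_j}(g_{k_j})\ne1$. So $x_{k_j}$ and $x_{k_j-1}$ differ in coordinate $\widehat B_j$. Choose $f_j\in F_{\widehat B_j}$ with $f_j(x_{k_j})\ne f_j(x_{k_j-1})$. This defines a test $\tau$.

By (2), the matrix part of $\Phi_\tau(g)$ is $M_1\cdots M_n$, where
$$M_k=I+\sum_{j:\,u_j=v_k}(x_k\cdot f_j-x_{k-1}\cdot f_j)\,e_{j-1,j}.$$
By Lemma 1, its $(0,r)$ entry is a function whose value at $1\in P$ is
$$\prod_{j=1}^r\big(f_j(x_{k_j})-f_j(x_{k_j-1})\big)\ne0.$$
Hence $\Phi_\tau(g)\ne1$. ∎

Put $N=\prod_\tau N_\tau$. The maps $\Phi_\tau$ combine to an embedding
$$\Phi:G\to N\rtimes P$$
whose second coordinate is $\pi$. On each $G_v$, the element $\Phi(g)$ is a continuous function of $\pi(g)$. It remains to identify the target.

### 4.3. The target group

**Class 1.** The group $N\rtimes P$ is Polish.

**Class 2.** An element of $N$ is a function on the countable set $X=\bigsqcup_\tau W_\tau\backslash P$. Its value at a point of $W_\tau\backslash P$ lies in a finite unitriangular group over $\mathbb F_p$. In particular, $N$ is a pro-$p$ group.

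For finite $Y\subseteq X$, let $N_Y$ consist of the functions that are trivial on $Y$. The sets $N_Y\rtimes W$, where $W\le P$ is an open subgroup fixing $Y$ pointwise, are open subgroups and form a neighbourhood base at the identity. So $N\rtimes P$ is non-Archimedean.

**Classes 3 and 4.** The same argument applies, and now $P$ is compact. So $N\rtimes P$ is profinite. It is pro-$p$ if $P$ is.

**Class 9.** This class contains all abelian Polish groups. It also contains every Polish group having a closed normal subgroup such that the subgroup and the quotient are in the class [Ga, §2.2]. Each $N_\tau$ has a finite central series of closed subgroups, so it is in the class. Hence so are $N$ and $N\rtimes P$.

**Class 10.** List the members of $\mathcal S$ contained in $V_0$ without repetition as $S_1,S_2,\dots$; the list may be finite or empty. Put $U_{S_m}=C_m$, with $C_m$ as in Lemma 3. For the other $S\in\mathcal S$, let $U_S$ be any compact open subgroup of $H$. Let
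$$P'={\prod_{S\in\mathcal S}}'(H_S,U_S).$$

Let $g\in G_v$. If $v\notin V_0$, then $\pi(g)$ has at most one nontrivial coordinate. If $v\in V_0$, its nontrivial coordinates are indexed by sets $S_m$ and all equal $\iota_v(g)$, which lies in $C_m$ for large $m$. Thus $\pi(G)\subseteq P'$.

The group $P'$ acts continuously on the profinite group $N$ through its inclusion in $P$. Therefore $N\rtimes P'$ is in class 10, and it contains $\Phi(G)$. ∎

## 5. Unitary representations: classes 5 and 6

For each of $H$ and $A$, fix a countable family of strongly continuous unitary representations on separable Hilbert spaces that separates points. For class 5, take them finite-dimensional, using the Peter–Weyl theorem.

Choose a pattern $(B_1,\dots,B_r)$. For each $j$, choose one of these representations $\rho_j$ of $H_{B_j}$, on a space $\mathcal H_j$. There are countably many choices in all.

Let $\mathcal H=\mathcal H_1\otimes\cdots\otimes\mathcal H_r$. Let $\sigma_j$ be the representation of $G$ on $\mathcal H$ given by $\rho_j\circ\pi_{B_j}$ on the $j$th factor. Let $e_0,\dots,e_r$ be the standard basis of $\mathbb C^{r+1}$, and let $Q_j$ be the orthogonal projection onto $\mathbb C(e_{j-1}+e_j)$. Then $Q_iQ_j=0$ when $|i-j|\ge2$.

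For $g\in G_v$ define an operator on $\mathcal H\otimes\mathbb C^{r+1}$ by
$$\Psi(g)=I+\sum_{j:\,v\in B_j}(\sigma_j(g)-1)\otimes Q_j .$$
By (1), the projections in this sum are pairwise orthogonal. So $\Psi|_{G_v}$ is the orthogonal direct sum of some of the $\sigma_j|_{G_v}$ and a trivial representation. In particular, it is a strongly continuous unitary representation.

Let $v,w$ be adjacent, with $g\in G_v$ and $h\in G_w$. Consider the summand of $\Psi(g)$ with index $i$ and the summand of $\Psi(h)$ with index $j$. If $i\ne j$, their product in either order is zero, by (1). If $i=j$, they commute because $\sigma_j$ is a representation of $G$. Hence $\Psi$ extends to a unitary representation of $G$.

Given a nonempty reduced word $g=g_1\cdots g_n$, choose a longest chain and an adapted pattern. Choose $\rho_j$ with $\rho_j(\iota_{u_j}(g_{k_j}))\ne1$. View $\Psi(g)$ as a matrix over the ring of bounded operators on $\mathcal H$. Since $(Q_j)_{j-1,j}=\frac12$, Lemma 1 and (2) give
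$$\Psi(g)_{0,r}=2^{-r}\bigotimes_{j=1}^r\big(\rho_j(\iota_{u_j}(g_{k_j}))-1\big)\ne0 .$$

So these countably many representations separate the points of $G$. Their target unitary groups lie in class 6, and in class 5 when the $\mathcal H_j$ are finite-dimensional. ∎

## 6. Bi-invariant metrics: classes 7 and 8

We use the following theorem of Slutsky ([S1] for metrics, [S2] for ultrametrics).

> Suppose that two groups carry bi-invariant metrics that agree on a common closed subgroup. Then their free product amalgamated over that subgroup has a bi-invariant metric extending both. The same holds for ultrametrics.

**Lemma 5.** *Let $\mathcal C$ be class 7 or 8. A graph product $K$ of finitely many members of $\mathcal C$ embeds in a member of $\mathcal C$, continuously on each vertex group.*

*Proof.* We show by induction on the number of vertices that $K$ has a bi-invariant metric, or ultrametric for class 8, inducing the given topology on each vertex group.

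Remove a vertex $b$. Then
$$K=K'*_C(C\times K_b),$$
where $K'$ is the graph product over the remaining vertices and $C$ is the graph product over the neighbours of $b$. Let $d$ be the metric on $K'$ given by induction, and let $\rho:K'\to C$ be the canonical retraction. Put
$$d'(x,y)=\max\{d(x,y),\,d(\rho x,\rho y)\}.$$
This metric is bi-invariant and agrees with $d$ on each vertex group. The map $\rho$ is $1$-Lipschitz for $d'$, so its fixed-point set $C$ is closed.

Give $C\times K_b$ the maximum of $d'$ and a compatible bi-invariant metric (or ultrametric) on $K_b$. Slutsky's theorem completes the induction.

The resulting topological group $K$ is separable, since it is generated by finitely many separable subgroups. Its metric completion belongs to $\mathcal C$. ∎

Let $\mathcal F\subseteq\mathcal B$ be a finite family of pairwise disjoint sets. Join two distinct members of $\mathcal F$ if some edge of $\Gamma$ runs between them. Let $K_{\mathcal F}$ be the graph product of the groups $H_B$, $B\in\mathcal F$, over this graph.

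Define $q_{\mathcal F}:G\to K_{\mathcal F}$ by mapping $G_v$ into $H_B$ through $\iota_v$ if $v\in B\in\mathcal F$, and trivially if $v\notin\bigcup\mathcal F$. This is a homomorphism, since $H_B$ is abelian whenever $B$ contains an edge.

Given a nonempty reduced word in $G$, apply (Sep) to its vertices and let $\mathcal F$ be the resulting family. The image of the word under $q_{\mathcal F}$ is again a nonempty reduced word. Such a word is nontrivial by Green's normal form theorem [Gr].

Composing the countably many $q_{\mathcal F}$ with the embeddings of Lemma 5 gives the homomorphisms required in §3.3. This completes the proof of Theorem A. ∎

**Proof of Corollary B.** Conditions (a) and (b) hold by §2, and each $G_v$ has size at most $2^{\aleph_0}$. It remains to check (c) or (c′).

Countable groups embed in $\mathrm{Sym}(\omega)$. Countable residually finite groups embed in countable products of finite groups. The group $\mathbb Z$ embeds in $\mathbb Z_p$. Abelian groups of size at most $2^{\aleph_0}$ all embed in the group of Lemma 3, which lies in classes 2 and 10. They also embed in $\mathbb T^\omega$, by the same count of ranks. ∎

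## 7. Proof of Theorem C

Call $(K,\varepsilon)$ *admissible* if:

- $K\subseteq V$ is finite and $0<\varepsilon\le1$;
- distinct points of $K$ have distance at least $3\varepsilon$;
- the open $\varepsilon$-balls around any two apart points of $K$ are apart.

Every finite $K$ is admissible with all sufficiently small $\varepsilon$.

Fix an admissible pair. For $0<t<\varepsilon$ and $w\in V$, put $q_t(w)=v$ if $v\in K$ and $d(v,w)<t$. Put $q_t(w)=1$ if there is no such $v$. This assignment respects the order relations because $t<1$, and the commutation relations by admissibility. It therefore defines an endomorphism $q_t$ of $G$ that fixes $K$ pointwise.

For $g,h\in G$, the set
$$J(g,h)=\{t\in(0,\varepsilon):q_t(g)\ne q_t(h)\}$$
is a finite union of intervals. Let $\delta_{K,\varepsilon}(g,h)$ be its Lebesgue measure. If $d$ is an ultrametric, use its supremum instead, with $\sup\emptyset=0$.

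We have $J(agb,ahb)=J(g,h)$ and $J(g,k)\subseteq J(g,h)\cup J(h,k)$. So $\delta_{K,\varepsilon}$ is a bi-invariant pseudometric, respectively pseudo-ultrametric, bounded by $\varepsilon$.

We claim that $\delta_{K,\varepsilon}(w,w')\le d(w,w')$ for $w,w'\in V$. We may assume $d(w,w')<\varepsilon$. Then at most one $v\in K$ has distance less than $\varepsilon$ from $\{w,w'\}$. If there is none, $J(w,w')$ is empty. Otherwise assume $d(v,w)\le d(v,w')$, so that
$$J(w,w')\subseteq\big(d(v,w),\,d(v,w')\big].$$
This interval has length at most $d(w,w')$. In the ultrametric case it is empty or has right endpoint $d(w,w')$. The claim follows.

Let $\hat d$ be the supremum of all the $\delta_{K,\varepsilon}$. The pair $(\{v\},1)$ is admissible and gives $\delta_{\{v\},1}(v,w)=d(v,w)$. So $\hat d$ extends $d$.

If $g\ne1$, take $K$ to contain all letters of a word for $g$. Then $q_t(g)=g$ for all $t<\varepsilon$, so $\hat d(g,1)\ge\varepsilon$. Thus $\hat d$ is a bi-invariant metric, respectively ultrametric.

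The group operations are continuous for any bi-invariant metric. Hence a countable dense subset of $V$ generates a countable dense subgroup of $G$. ∎

## 8. Proof of Theorem D

Write $\Sigma=\mathrm{PSL}_2(\mathbb R)$, which is a simple group, and let $u(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)\in\Sigma$. For each $a>0$, some diagonal element conjugates $u(x)$ to $u(ax)$ for all $x$.

Suppose that $\Sigma*T\le L$, with $L$ locally compact and Polish. Let $L^\circ$ be the identity component.

**Step 1: $\Sigma\le L^\circ$.** Let $\varphi:\Sigma\to L/L^\circ$ be the induced map, and let $U$ be a compact open subgroup of $L/L^\circ$. The subgroup
$$M=\{x\in\mathbb R:\varphi(u(x))\in U\}$$
has countable index in $\mathbb R$, so it is nonzero.

All conjugates of $U$ are commensurable, so $aM$ is commensurable with $M$ for every $a>0$. By multiplicativity of indices,
$$\chi(a)=\frac{[M:M\cap aM]}{[aM:M\cap aM]}$$
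is a homomorphism $\mathbb R_{>0}\to\mathbb Q_{>0}$. Its domain is divisible and its target is free abelian, so it is trivial.

Thus $[M:nM]=\chi(n)=1$ for all $n\ge1$, and $M$ is divisible. Its image in the profinite group $U$ is therefore trivial. So $\varphi$ has nontrivial kernel, and hence is trivial.

**Step 2: the commutators $[t,s]$ lie in a compact normal subgroup.** By the Gleason–Yamabe structure theory [MZ], $L^\circ$ has a largest compact normal subgroup $W$, and $L^\circ/W$ is a connected Lie group.

The group $T$ normalizes $W$, so it acts on the Lie algebra of $L^\circ/W$. Finitely generated linear groups are residually finite by Malcev's theorem, so this action is trivial. Hence $T$ acts trivially on $L^\circ/W$, and
$$tst^{-1}s^{-1}\in W\qquad(t\in T,\ s\in\Sigma).$$

**Step 3: $\Sigma$ centralizes $W$.** Every abstract finite-dimensional unitary representation $\theta$ of $\Sigma$ is trivial, by the following argument of von Neumann and Wigner. The matrix $\theta(u(1))$ is conjugate to each of its positive powers. Its eigenvalues are thus permuted by squaring, so they are roots of unity. Some positive power of the matrix is then the identity, so the matrix itself is the identity. Since $\Sigma$ is simple, $\theta$ is trivial.

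Let $\rho:W\to U(m)$ be continuous and irreducible. For $x\in L^\circ$, consider the inner product of the characters of $\rho$ and $w\mapsto\rho(xwx^{-1})$. It is a continuous integer-valued function of $x$, so it is constantly $1$.

By Schur's lemma, conjugation gives a homomorphism $L^\circ\to PU(m)$. The group $PU(m)$ acts faithfully and unitarily on the $m\times m$ matrices, so this homomorphism is trivial on $\Sigma$. Hence $\rho(sws^{-1})=\rho(w)$ for all $s\in\Sigma$ and $w\in W$. By the Peter–Weyl theorem, $\Sigma$ centralizes $W$.

Steps 2 and 3 show that $s$ commutes with $tst^{-1}$ for all $s\in\Sigma$ and $t\in T$. This is false in $\Sigma*T$ when $s,t\ne1$. ∎
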